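\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kbar}{{\bar k}}
\newcommand{\vbar}{{\bar v}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Cor}{{\rm Cor}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}

\title[Points of homogeneous spaces]
{Points of homogeneous spaces over\\ real solvable extensions of bounded degree}
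\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a homogeneous space of a connected linear algebraic group over a number field $k$, with arbitrary stabilizers.
We prove that every finite family of local points of $X$ can be approximated by points over a {\em solvable} extension of $k$
whose degree is bounded in terms of $\dim X$ and in which the real places concerned split completely.
If $X$ has points at all real places and only real points are to be approximated, then {\em every cyclic} extension
with suitable degree and suitable local degrees at finitely many places will do.
This extends to all such spaces the description of the cyclic splitting fields of a central simple algebra by local degrees, as a sufficient condition.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Throughout, a {\em homogeneous space} over a number field $k$ is a homogeneous space of a {\em connected linear} algebraic $k$-group.
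It need not have a $k$-point, and its geometric stabilizer is arbitrary.

Let $X$ be such a space, let $T$ be a finite set of places of $k$, and let $K/k$ be a finite extension.
We say that $(x_v)\in\prod_{v\in T}X(k_v)$ is {\em approximable over $K$} if $X(K)$ is nonempty and the image of $(x_v)$ in
\[\prod_{v\in T}\ \prod_{w|v}X(K_w)\]
belongs to the closure of $X(K)$.
We say that $X$ has {\em real approximation over $K$} if $X(K)$ is dense in the product of the $X(K_w)$ over the real places $w$ of $K$.

Borovoi, Daw and Ren \cite{BDR} proved that a torsor with a real point, under a linear algebraic group over a real number field,
acquires a point over a real extension of bounded degree.
Their proof rests on real approximation for homogeneous spaces with cyclic finite stabilizers.
Borovoi's question, whether real approximation holds for all stabilizers, is open; see \cite{HLL}.
We prove a bounded-degree form of weak approximation for all stabilizers, and we control the Galois group of the extension as well as its degree.
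The principal statements are Theorems \ref{t:solv} and \ref{t:cyc}.

\begin{theorem}\label{t:solv}
For every $n$ there is a number $d'=d'(n)$ with the following property.
Let $X$ be a homogeneous space of dimension at most $n$ over a number field $k$, and let $T$ be a finite set of places of $k$.
Then every point of $\prod_{v\in T}X(k_v)$ is approximable over a solvable extension $K/k$ of degree at most $d'$
in which all real places in $T$ split completely.
\end{theorem}

\begin{theorem}\label{t:cyc}
For every $n$ there is a positive integer $d=d(n)$ with the following property.
Let $X$ be a homogeneous space of dimension at most $n$ over a number field $k$, with $X(k_v)\neq\varnothing$ for all real $v$.
Then there is a finite set $S$ of finite places of $k$ such that the following holds.
If $K/k$ is any cyclic extension whose degree, and whose local degrees at the places in $S$, are divisible by $d$,
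then $X(K)\ne\varnothing$ and every point of $\prod_{v\ {\rm real}}X(k_v)$ is approximable over $K$.
\end{theorem}

There are such extensions of degree exactly $d$ in which all real places split completely (Artin and Tate \cite{AT}, Chapter X, Theorem 5).
For Severi--Brauer varieties, the existence of a $K$-point in Theorem \ref{t:cyc} is a case of the Albert--Brauer--Hasse--Noether theorem.

Both theorems will be derived in Section \ref{s:main} from the next one, in the slightly more general form of Theorem \ref{t:fin-bis}.
Here the set $S$ is as small as possible.

\begin{theorem}\label{t:fin}
For every $N$ there is a positive integer $d_0=d_0(N)$ with the following property.
Let $Y$ be a homogeneous space of $\SL_N$ over a number field $k$, with finite solvable geometric stabilizer and with points at all real places.
Let $K/k$ be a cyclic extension such that $d_0$ divides $[K:k]$ and also the local degree at every place $v$ with $Y(k_v)=\varnothing$.
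Then, for every finite set of places $T$, every point of $\prod_{v\in T}Y(k_v)$ is approximable over $K$.
\end{theorem}

The next two corollaries are proved in Section \ref{s:real}.
The first uses a recent preprint of Demeio \cite{De}. Nothing else in this article depends on that preprint.

\begin{corollary}\label{c:ra}
Let $X$ and $K$ be as in Theorem \ref{t:cyc}. Then $X$ has real approximation over every finite extension of $K$.
\end{corollary}

\begin{corollary}\label{c:conj}
Let $k\subset\R$ be a real number field.
\begin{enumerate}
\item[(i)] For every homogeneous space $X$ over $k$ of dimension at most $n$ there is an abelian extension $K/k$,
with $K\subset\R$ and $[K:k]\le 4d(n)$, such that $X(K)$ is dense in $X(\R)$.
\item[(ii)] Let $G$ be a connected linear $k$-group of dimension $n$, and let $\mathfrak c$ be a Galois-stable conjugacy class of algebraic subgroups of $G_\kbar$.
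There is an abelian extension $K/k$, with $K\subset\R$ and $[K:k]\le4d(n)$, such that every subgroup of $G_\R$
that is conjugate over $\C$ to a member of $\mathfrak c$ is conjugate over $\R$ to a subgroup defined over $K$.
\end{enumerate}
\end{corollary}

\noindent{\em Earlier work.}
Over $k$ itself, the Brauer--Manin obstruction is known to control rational points when the stabilizer is connected (Borovoi \cite{Bo}).
For homogeneous spaces of $\SL_N$ the same holds for abelian stabilizers \cite{Bo} and for supersolvable finite ones (Harpaz and Wittenberg \cite{HW}).
Demeio \cite{De} treats solvable finite stabilizers.
Harari, Nguyen and Lucchini Arteche \cite{HLL} prove real approximation for finite groups split by an extension of $2$-power degree.

For arbitrary stabilizers, the result closest to Theorem \ref{t:cyc} is the Hasse principle over fields of virtual cohomological dimension one,
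due to Scheiderer \cite{Sch} and to Flicker, Scheiderer and Sujatha \cite{FSS}.
Applied to the cyclotomic $\widehat\Z$-extension of $k$, it gives a point over some cyclic extension, with no bound on the degree.
On the other hand, one can bound degrees by splitting tori or finite torsors, as in \cite{BDR}, but the fields so obtained are in general not solvable.

Our reductions adapt the Frattini argument of Springer \cite{Sp}, the passage to finite subgroups in \cite{CGR} and \cite{LA15},
and the change of group in \cite{BDR}, Proposition 5.3.
Solving an embedding problem layer by layer, and correcting each solution locally, is the method of Scholz, Reichardt and Neukirch \cite{Ne}.
What we add to it is to confine all uncontrolled ramification to places that are inert in the given cyclic extension,
and to remove each obstruction by moving a bounded distance up that extension (Lemma \ref{l:global}).

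\medskip\noindent{\em What is not proved.}
We do not answer Borovoi's question over $k$ itself.
Nor do we claim in Theorem \ref{t:solv} that the finite places in $T$ split in $K$;
that would realize every finite group as a Galois group over a solvable extension of $\Q$.

\begin{notation*}
We fix an algebraic closure $\kbar$ of $k$, and write $\Gamma_F=\Gal(\kbar/F)$ and $\Gamma=\Gamma_k$.
An extension is {\em solvable} if its normal closure has solvable Galois group.
For a place $\vbar$ of $\kbar$ we write $D_\vbar\subset\Gamma$ for its decomposition group.
Algebraic groups over $\kbar$ are identified with their groups of points, and $H^0$ is the identity component of $H$.
For a finite Galois module $M$ we put $M'=\Hom(M,\kbar^\times)$.
Sections and cocycles are continuous.
\end{notation*}

\section{Homogeneous spaces and their stabilizers}\label{s:dict}

\begin{subsec}\label{ss:dict}
Let $G$ be a connected linear $k$-group. Give $G(\kbar)$ the discrete topology and put $\sG=G(\kbar)\rtimes\Gamma$.
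If $X$ is a homogeneous space of $G$, then $\sG$ acts transitively on $X(\kbar)$.
The stabilizer $E\subset\sG$ of a point $x\in X(\kbar)$ is open, it maps onto $\Gamma$, and $H=E\cap G(\kbar)$ is Zariski closed.
Thus we have an extension
\[1\to H\to E\to\Gamma\to1 .\]
Conversely, every subgroup of $\sG$ with these three properties comes from a homogeneous space,
by Galois descent of the quasi-projective variety $G_\kbar/H$.
An inclusion $E'\subset E$ of such subgroups gives a $G$-equivariant $k$-morphism $X'\to X$.

Let $D\subset\Gamma$ be a closed subgroup and let $g\in G(\kbar)$. The point $gx$ is fixed by $D$ if and only if $g^{-1}Dg\subset E$.
It lifts to a $D$-fixed point of $X'(\kbar)$ if and only if some $H$-conjugate of $g^{-1}Dg$ lies in $E'$.
\end{subsec}

\begin{subsec}\label{ss:local}
Let $v$ be a place of $k$. The orbits of $G(k_v)$ in $X(k_v)$ are open, and they are finite in number if $v$ is real.
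Since $X$ is smooth, each orbit contains a point $x_v$ whose coordinates are algebraic over $k$.
For every $\vbar$ above $v$, the fixed field of $D_\vbar$ is canonically the algebraic closure of $k$ in $k_v$.
Hence $x_v$ defines points $x_\vbar\in X(\kbar)$, fixed by $D_\vbar$, with $x_{\tau\vbar}=\tau x_\vbar$ for $\tau\in\Gamma$.
\end{subsec}

\begin{subsec}\label{ss:stand}
We call a connected linear $k$-group $G$ {\em $N$-standard} if it has the following properties.
\begin{enumerate}
\item[(a)] For every finite extension $K/k$, a class in $H^1(K,G)$ that is trivial at all real places is trivial.
\item[(b)] The group $G$ has weak approximation over every finite extension of $k$.
\item[(c)] There is a $k$-homomorphism $G\to\GL_N$ with unipotent kernel.
\end{enumerate}
For example, $\SL_N$ is $N$-standard. The homomorphism in (c) is injective on finite subgroups of $G(\kbar)$.
\end{subsec}

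\begin{lemma}\label{l:stand}
For every $n$ there is an integer $N=N(n)$ such that every homogeneous space $X$ of dimension at most $n$ over a number field
is a homogeneous space of an $N$-standard group.
\end{lemma}

\begin{proof}
We may assume that the given group acts faithfully.
A torus acting faithfully on an irreducible variety acts freely on a dense open subset, so the group has rank at most $n$.
Write it as $U\rtimes G_1$, with $U$ unipotent and $G_1$ reductive.
By Minkowski's theorem on finite subgroups of $\GL_n(\Z)$, the group $G_1$ is split by a Galois extension $L/k$ of degree bounded in terms of $n$.

Let $G_1^{\rm sc}$ be the simply connected cover of the derived group of $G_1$, and let $Z$ be the connected center of $G_1$.
Let $Q=R_{L/k}(Z_L)\to Z$ be the norm map. Then
\[G=U\rtimes(G_1^{\rm sc}\times Q)\]
maps onto the given group.
The torus $Q$ is quasi-trivial, so $H^1(K,G)=H^1(K,G_1^{\rm sc})$, and (a) is the Kneser--Harder--Chernousov theorem (\cite{PR}, Theorem 6.6).
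The varieties $U$ and $Q$ are rational, so (b) follows from \cite{PR}, Theorem 7.8.
Finally, $(G_1^{\rm sc}\times Q)_L$ is split of bounded rank, so it has a faithful representation of bounded dimension.
Restricting scalars to $k$ and adding trivial summands, we obtain (c).
\end{proof}

\section{Reduction to finite solvable stabilizers}\label{s:red}

\begin{proposition}\label{p:finite}
Let $X$ be a homogeneous space of $G$, and let finitely many local points of $X$ be given, possibly several at the same place.
Then there is a homogeneous space $X'$ of $G$ with finite geometric stabilizer, and an equivariant $k$-morphism $X'\to X$,
such that all the given points lift to local points of $X'$.
\end{proposition}

\begin{proof}
Whether a local point lifts depends only on its orbit.
By \ref{ss:dict} and \ref{ss:local}, the given points provide finitely many subgroups $D\subset E$, each of the form $g^{-1}D_\vbar\, g$.
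Assume that $\dim H>0$. By induction it suffices to find $E'\subset E$ as in \ref{ss:dict}
which contains an $H$-conjugate of each $D$ and satisfies $\dim(E'\cap H)<\dim H$.

Suppose first that $H^0$ is not solvable. Let $C$ be a maximal torus of $H^0$, and let $E'$ be its normalizer in $E$.
This subgroup is open, because $C$ is defined over a number field. It maps onto $\Gamma$, because the maximal tori of $H^0$ are conjugate.
The identity component of $E'\cap H$ is nilpotent, so the dimension drops.
Each $D$ acts semilinearly on $H^0$ and defines a form of $H^0$ over the fixed field of $D_\vbar$.
This form has a maximal torus. Hence $D$ normalizes a conjugate of $C$, as required.

Suppose now that $H^0$ is solvable. Let $H^{\rm der}$ be its derived group, which has smaller dimension.
Put $A=H^0/H^{\rm der}$ and $\bar E=E/H^{\rm der}$.
The abelian group $A$ is divisible, and its subgroups $A[m]$ of $m$-torsion are finite.
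The group $\bar E$ is an extension of the profinite group $E/H^0$ by $A$.
Its class in $H^2(E/H^0,A)$ is killed by some $m\geq1$, so it comes from $A[m]$.
Therefore there is an open subgroup $\bar E_1$ with
\[A\bar E_1=\bar E,\qquad A\cap\bar E_1=A[m].\]

Write the image of $\delta\in D$ in $\bar E$ as $a_\delta e_\delta$, with $a_\delta\in A$ and $e_\delta\in\bar E_1$.
Then $\delta\mapsto a_\delta^m$ is a well defined cocycle of the profinite group $D$ with values in $A$.
Choose $m'\ge1$ killing its class, for all the groups $D$ at once.
Since $A$ is divisible, there is $u\in A$, depending on $D$, with
\[a_\delta^{mm'}=(u\cdot{}^\delta u^{-1})^{mm'}\qquad(\delta\in D).\]
It follows that
\[u^{-1}a_\delta e_\delta u=(u^{-1}a_\delta\,{}^\delta u)\,e_\delta\ \in\ A[mm']\,\bar E_1 .\]
Take for $E'$ the preimage of $A[mm']\bar E_1$ in $E$.
The group $E'\cap H$ contains $H^{\rm der}$ with finite index, so it is Zariski closed and of smaller dimension than $H$.
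\end{proof}

\begin{lemma}\label{l:jordan}
There is an integer $J=J(N)$ such that every finite subgroup $H\subset\GL_N(\kbar)$ has a characteristic abelian subgroup $A$ of index at most $J$.
\end{lemma}

\begin{proof}
By Jordan's theorem, $H$ has a normal abelian subgroup $A_0$ of index at most $j=j(N)$.
Let $A$ be generated by the $j!$-th powers in $H$. Then $A_0^{j!}\subset A\subset A_0$.
The diagonalizable group $A_0$ is generated by $N$ elements, so $[H:A]\le j\,(j!)^N$.
\end{proof}

\begin{proposition}\label{p:odd}
Let $X$ be a homogeneous space of an $N$-standard group $G$, with finite geometric stabilizer.
Then there is a homogeneous space $Y$ of $G$ with finite solvable geometric stabilizer,
and an equivariant finite \'etale $k$-morphism $Y\to X$ of odd degree at most $J(N)$.
In particular, $Y(k_v)\to X(k_v)$ is surjective for every real $v$.
\end{proposition}

\begin{proof}
Let $A\subset H$ be as in Lemma \ref{l:jordan}, and let $P\subset H$ be the preimage of a Sylow $2$-subgroup of $H/A$.
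The normalizer $E'$ of $P$ in $E$ is open, and it maps onto $\Gamma$ by Sylow's theorem.
Let $Y\to X$ be the corresponding morphism.
Its degree is the number of Sylow $2$-subgroups of $H/A$, which is odd and at most $J$.
The group $P$ is solvable and $(E'\cap H)/P$ has odd order. By the Feit--Thompson theorem \cite{FT}, the group $E'\cap H$ is solvable.
\end{proof}

\section{Killing abelian obstructions in a cyclic extension}\label{s:abelian}

In this section $M$ is a finite Galois module.
We use local duality and Poitou--Tate duality (Milne \cite{Mi}, I.2.3, I.2.13 and I.4.10).
For all the pairings involved, restriction is adjoint to corestriction.

\begin{lemma}\label{l:local}
Let $F$ be a $p$-adic field and let $b\ge1$. Assume that $M'$ is split by a Galois extension $L/F$ of degree dividing $b$.
Then every class $\alpha\in H^2(F,M)$ with $b\alpha=0$ is killed by every extension $F'/F$ of degree divisible by $b^2$.
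\end{lemma}

\begin{proof}
Put $I=F'\cap L$. Then $H^0(F',M')=H^0(I,M')$, and $b$ divides $[F':I]$.
Hence the corestriction maps $H^0(F',M')$ into $bH^0(F,M')$, which is orthogonal to $\alpha$.
So $\Res_{F'/F}\,\alpha$ is orthogonal to $H^0(F',M')$, and therefore vanishes.
\end{proof}

If $K/F$ is a cyclic extension of number fields, we call a finite place of $F$ {\em inert} in $K$ if its local degree is $[K:F]$.

\begin{lemma}\label{l:global}
Let $F\subset F'\subset K$ be number fields with $K/F$ cyclic, and let $M$ be a finite $\Gamma_F$-module.
Let $L/F$ be a Galois extension splitting $M'$. Assume that $L\cap K=F$ and that $[L:F]$ divides $[F':F]$.
Let $\Sigma$ be a set of finite places of $F'$ containing all but finitely many of the places inert in $K$. Then:
\begin{enumerate}
\item[(i)] If $x\in H^1(F',M')$ vanishes at all places in $\Sigma$, then $\Cor_{F'/F}\,x=0$.
\item[(ii)] Every everywhere locally trivial class in $H^2(F,M)$ is killed by $F'$.
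\item[(iii)] Let $V$ be a finite set of places of $F$ containing the archimedean places, the divisors of $|M|$, and the places where $M$ is ramified.
Let $\eta_v\in H^1(F_v,M)$ be given for $v\in V$.
Then there is $\eta\in H^1(F',M)$ whose localization at each place $w\notin\Sigma$ is the restriction of $\eta_v$ if $w$ lies above some $v\in V$,
and is unramified otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Represent $x$ by a cocycle of $\Gal(\Omega/F')$, where $\Omega/F'$ is a finite Galois extension containing $KL$.
By hypothesis, $\Lambda=\Gal(\Omega/LF')$ maps onto $\Gal(K/F')$. Let $\sigma\in\Lambda$ map to a generator.
By Chebotarev's theorem, $\langle\sigma\rangle$ is a decomposition group at some place in $\Sigma$.
Since inflation is injective on $H^1$, the restriction of $x$ to $\langle\sigma\rangle$ is a coboundary.
As $\sigma$ acts trivially on $M'$, this means that $x(\sigma)=0$.

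These elements $\sigma$ generate $\Lambda$, and $x|_\Lambda$ is a homomorphism, so $x|_\Lambda=0$.
Thus $x$ comes from $\Gal(LF'/F')=\Gal(L/F)$.
In other words, $x=\Res_{F'/F}\,x_0$ with $x_0\in H^1(\Gal(L/F),M')$.
Since $[L:F]$ kills $x_0$, we get $\Cor_{F'/F}\,x=[F':F]\,x_0=0$.

(ii) The restriction map on locally trivial classes in $H^2(-,M)$ is dual to the corestriction map on locally trivial classes in $H^1(-,M')$.
The latter is zero by (i).

(iii) Let $\mathbf P$ be the restricted product of the groups $H^1(F'_w,M)$.
Let $\mathbf U\subset\mathbf P$ be the open subgroup of families that vanish at the places $w\notin\Sigma$ above $V$
and are unramified at the other places $w\notin\Sigma$.
Let $\theta\in\mathbf P$ have the restrictions of the $\eta_v$ as components above $V$, and zero components elsewhere.

We must show that $\theta$ lies in the sum of $\mathbf U$ and the image of $H^1(F',M)$.
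This sum is open, hence closed. So it suffices to show that every continuous character of $\mathbf P$ vanishing on it vanishes at $\theta$.
By Poitou--Tate duality, such a character is the pairing with a global class $x\in H^1(F',M')$.
Since $\mathbf U$ imposes no condition at $\Sigma$, the class $x$ vanishes at all places in $\Sigma$.
By (i), the value of the character at $\theta$ is
\[\sum_{v\in V}\big\langle\eta_v,\,(\Cor_{F'/F}\,x)_v\big\rangle=0.\qedhere\]
\end{proof}

\section{Homogeneous spaces with finite solvable stabilizers}\label{s:fin}

The following statement contains Theorem \ref{t:fin}.

\begin{theorem}\label{t:fin-bis}
Theorem \ref{t:fin} holds with $\SL_N$ replaced by any $N$-standard group $G$. One may take
\[d_0=b^{\,4(J+1)},\qquad\text{where } J=J(N)\text{ and } b=J!\,(N!)^2.\]
\end{theorem}

Fix $y\in Y(\kbar)$, and let $1\to H\to E\to\Gamma\to1$ be the extension of \ref{ss:dict}. Here $E$ is profinite.
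The order of $H$ is not bounded in terms of $N$, but the next lemma shows that the obstructions attached to it are.

\begin{lemma}\label{l:layers}
There are subgroups $H=H_0\supset H_1\supset\dots\supset H_{J+1}=1$, normal in $E$, with abelian quotients $M_i=H_i/H_{i+1}$,
and with the following property.
Let $F/k$ be finite, and let $s\colon\Gamma_F\to E/H_i$ be a homomorphic section, through which we regard $M_i$ as a $\Gamma_F$-module.
Then $M_i'$ is split by a Galois extension of $F$ of degree dividing $b$,
and the obstruction $\alpha\in H^2(F,M_i)$ to lifting $s$ to $E/H_{i+1}$ is killed by $b$.
\end{lemma}

\begin{proof}
Let $H_J=A$ be as in Lemma \ref{l:jordan}, and let $H_0,\dots,H_J$ be the preimages of the terms of the derived series of $H/A$.
For $i<J$ we have $|M_i|\le J$, and both assertions are clear.

Let $i=J$. By \ref{ss:stand}(c), the group $E$ acts semilinearly on $\kbar^N$, and $A$ acts faithfully.
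The weights of $A$ generate $A'$. There are at most $N$ of them, and $E$ permutes them.
So $A'$ is split by a Galois extension $F_1/F$ of degree dividing $N!$.

Choose continuously lifts $e_\sigma\in E$ of the elements $s(\sigma)$, $\sigma\in\Gamma_{F_1}$,
and write $e_\sigma e_\tau=a_{\sigma,\tau}e_{\sigma\tau}$.
The cocycle $a$ represents $\alpha_1=\Res_{F_1/F}\,\alpha$.
Let $\chi$ be a weight, of multiplicity $r$.
The $e_\sigma$ act semilinearly on the top exterior power of the corresponding weight space, multiplying a basis vector by scalars $\lambda_\sigma$. Then
\[\lambda_\sigma\cdot\sigma(\lambda_\tau)=\chi(a_{\sigma,\tau})^r\,\lambda_{\sigma\tau}.\]
Hence $N!$ kills $\chi_*\alpha_1\in{\rm Br}(F_1)$ for all weights $\chi$, and therefore for all $\chi\in A'$.
Over $F_1$ the module $A$ is a product of modules $\mu_m$, and $H^2(F_1,\mu_m)$ embeds in ${\rm Br}(F_1)$.
So $N!\,\alpha_1=0$, and $(N!)^2\alpha=0$.
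\end{proof}

\begin{subsec}\label{ss:cond}{\em Local conditions.}
Let $(y_v)\in\prod_{v\in T}Y(k_v)$. Enlarge $T$ so that it contains the archimedean places.
Choose in the orbit of each $y_v$ a point with algebraic coordinates, and let $y_\vbar$ be the points attached to it in \ref{ss:local}.
For $\vbar$ above $T$, let $\sC_\vbar$ be the set of sections
\[D_\vbar\to E,\qquad\sigma\mapsto g^{-1}\sigma g,\qquad\text{where } g\in G(\kbar)\text{ and } gy=y_\vbar .\]
If $\epsilon\in E$ lies above $\tau\in\Gamma$, then conjugation by $\epsilon$ carries $\sC_\vbar$ to $\sC_{\tau\vbar}$:
it replaces $g$ by $\tau g\epsilon^{-1}$.

Let $F/k$ be finite. We call a homomorphic section $D_\vbar\cap\Gamma_F\to E$ {\em admissible}
if either $\vbar$ is not above $T$, or the section is the restriction of a member of $\sC_\vbar$.
We call a homomorphic section $s\colon\Gamma_F\to E/H_i$ {\em good at $\vbar$}
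if its restriction to $D_\vbar\cap\Gamma_F$ is the reduction of an admissible section.
By the equivariance just noted, this property depends only on the place of $F$ below $\vbar$,
and only on the $H$-conjugacy class of that restriction.
It persists when $F$ is enlarged.
\end{subsec}

\begin{subsec}\label{ss:unr}{\em Unramified sections.}
Choose an open normal subgroup $W\subset E$ with $W\cap H=1$, and let $\overline W$ be its image in $\Gamma$.
Then $W$ centralizes $H$, and $E/H_i$ is the fiber product of the finite group $E/WH_i$ and $\Gamma$ over $\Gamma/\overline W$.
We call a section $\Gamma_F\to E/H_i$ {\em unramified} at a finite place if the induced homomorphism to $E/WH_i$ is unramified there.
By lifting the image of a Frobenius element to $E/W$, we see that a section is good at every place not above $T$ at which it is unramified.
\end{subsec}

\begin{subsec}{\em Proof of Theorem \ref{t:fin-bis}.}
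Let $F_0\subset F_1\subset\dots\subset F_{J+1}=K$ be the subextensions of $K/k$ with $[F_{i+1}:F_i]=b^4$, so that $[K:F_0]=d_0$.
For $F_0\subset F\subset K$, let $\Sigma(F)$ be the set of finite places of $F$ that are inert in $K$ and do not lie above $T$.
If $F\subset F'\subset K$, then a place in $\Sigma(F)$ has a single extension to $F'$, and this extension belongs to $\Sigma(F')$.

We show by induction on $i$ that {\em there is a homomorphic section $\Gamma_{F_i}\to E/H_i$ which is good at every place outside $\Sigma(F_i)$.}

For $i=0$ we take the inclusion $\Gamma_{F_0}\subset\Gamma$.
By \ref{ss:dict} and \ref{ss:local}, it is good above every place $v$ with $Y(k_v)\ne\varnothing$.
If $Y(k_v)=\varnothing$, then $v$ is finite and $v\notin T$.
The decomposition group of $v$ in the cyclic group $\Gal(K/k)$ has order divisible by $d_0$, so it contains $\Gal(K/F_0)$.
Hence the places of $F_0$ above $v$ belong to $\Sigma(F_0)$.

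Assume that $s\colon\Gamma_{F_i}\to E/H_i$ has been constructed, and put $M=M_i$. Consider the fields
\[F_i\subset F'\subset F''\subset F_{i+1},\qquad [F':F_i]=b^2,\quad[F'':F']=[F_{i+1}:F'']=b.\]
Let $L/F_i$ be the splitting field of $M'$, and let $\alpha\in H^2(F_i,M)$ be the obstruction to lifting $s$.
By Lemma \ref{l:layers}, the degree $[L:F_i]$ divides $b$, and $b\alpha=0$.
Since $K/F_i$ is cyclic, we have $L\cap K\subset F'$. Consequently $LF'\cap K=F'$ and $LF''\cap K=F''$.
So Lemma \ref{l:global} applies both to $F''/F'$ and to $F_{i+1}/F''$.

The class $\alpha$ vanishes at every place outside $\Sigma(F_i)$, because $s$ is good there.
At the places in $\Sigma(F_i)$ it is killed by $F'$, by Lemma \ref{l:local}.
So it is everywhere locally trivial over $F'$, and by Lemma \ref{l:global}(ii) it is killed by $F''$.
Therefore $s|_{\Gamma_{F''}}$ lifts to a homomorphic section $s'\colon\Gamma_{F''}\to E/H_{i+1}$.

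We now correct $s'$. Let $V$ be a finite set of places of $F''$ as in Lemma \ref{l:global}(iii),
which also contains the places above $T$ and those where $s'$ is ramified.
Let $v\in V\smallsetminus\Sigma(F'')$. Then $s$ is good at $v$, so it has an admissible local lift there.
The reduction of this lift modulo $H_{i+1}$ has the form $z_v\cdot s'$, where $z_v$ is a local cocycle with values in $M$.
Let $\eta_v$ be the class of $z_v$. For $v\in V\cap\Sigma(F'')$ put $\eta_v=0$.

Apply Lemma \ref{l:global}(iii) with $\Sigma=\Sigma(F_{i+1})$, and let $z$ be a cocycle representing the resulting class in $H^1(F_{i+1},M)$.
Consider the homomorphic section
\[s''=z\cdot s'\colon\ \Gamma_{F_{i+1}}\to E/H_{i+1}.\]
Let $w\notin\Sigma(F_{i+1})$, and let $v$ be the place of $F''$ below it. Then $v\notin\Sigma(F'')$.
If $v\in V$, then at $w$ the section $s''$ is conjugate under $M$ to the restriction of $z_v\cdot s'$, so it is good.
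If $v\notin V$, then inertia at $w$ acts trivially on $M$ and the class of $z$ is unramified, so $z$ vanishes on inertia.
Thus $s''$ is unramified at $w$, and it is good by \ref{ss:unr}. This completes the induction.

For $i=J+1$ we obtain a homomorphic section $s\colon\Gamma_K\to E$ whose restrictions at all places above $T$ are admissible.
Write $s(\sigma)=c_\sigma\sigma$; then $c$ is a cocycle with values in $G(\kbar)$.
By admissibility, $c$ is trivial at every place above $T$, and in particular at the real places of $K$.
By \ref{ss:stand}(a), there is $g_0\in G(\kbar)$ with $s(\sigma)=g_0^{-1}\sigma g_0$ for all $\sigma\in\Gamma_K$.
Hence $y_0=g_0y$ belongs to $Y(K)$.

Let $\vbar$ lie above $v\in T$ and induce the place $w$ of $K$.
There is $g\in G(\kbar)$ with $gy=y_\vbar$ and $g^{-1}\sigma g=g_0^{-1}\sigma g_0$ for all $\sigma\in D_\vbar\cap\Gamma_K$.
So $gg_0^{-1}$ defines an element of $G(K_w)$, and it carries $y_0$ to $y_\vbar$.
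Thus $y_0$ and $y_v$ lie in the same $G(K_w)$-orbit, for every $w$ above $T$.
By \ref{ss:stand}(b), the family $(y_v)$ lies in the closure of $G(K)\,y_0$.
\qed
\end{subsec}

\section{Homogeneous spaces with arbitrary stabilizers}\label{s:main}

By Lemma \ref{l:stand}, we may assume that $X$ is a homogeneous space of an $N$-standard group $G$, where $N=N(n)$.
We put $J=J(N)$ and $d=d(n)=d_0(N)$.

\begin{subsec}\label{ss:cyc}{\em Proof of Theorem \ref{t:cyc}.}
Choose a point in each of the finitely many orbits of $G(k_v)$ in $X(k_v)$, for each real $v$.
Propositions \ref{p:finite} and \ref{p:odd} give a homogeneous space $Y$ with finite solvable geometric stabilizer,
and an equivariant morphism $Y\to X$ which is surjective on $k_v$-points for all real $v$.
Let $S$ be the set of places $v$ with $Y(k_v)=\varnothing$.
It consists of finite places, and it is finite by the Lang--Weil estimates and Hensel's lemma.
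Now apply Theorem \ref{t:fin-bis} to $Y$.
\qed
\end{subsec}

For Theorem \ref{t:solv} we need to split local coverings by a global solvable extension.

\begin{lemma}\label{l:tower}
Let $T_0$ be a finite set of finite places of $k$. For $v\in T_0$ let $A_v$ be an \'etale $k_v$-algebra of degree at most $J$.
Then there is a tower of cyclic extensions $k'/k$, of total degree at most $(J!)^{J!}$, in which all real places split completely,
and such that $k'_w$ splits $A_v$ whenever $w|v$ and $v\in T_0$.
\end{lemma}

\begin{proof}
Given a finite extension $F/k$ and a place $w$ of $F$ above $v\in T_0$, let $L_w/F_w$ be the splitting field of $A_v\otimes F_w$.
Its Galois group is a solvable subgroup of the symmetric group on $J$ letters.

Let $\ell\le J$ be a prime. The Grunwald--Wang theorem has no exceptional case in prime degree (\cite{AT}, Chapter X).
So there is a cyclic extension of $F$ of degree $1$ or $\ell$, split at the real places,
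whose completion at each $w$ above $T_0$ is a cyclic subextension of $L_w/F_w$ of degree $\ell$ whenever one exists.
Replace $F$ by this extension, and do so for all primes $\ell\le J$ in turn.

Such a round multiplies the degree by at most $J!$.
It lowers every degree $[L_w:F_w]$ that exceeds $1$, because a nontrivial solvable group has a quotient of prime order.
Starting from $F=k$, we are done after $J!$ rounds.
\end{proof}

\begin{subsec}{\em Proof of Theorem \ref{t:solv}.}
Let $(x_v)_{v\in T}$ be given. Choose $a\in k^\times$ positive at the real places in $T$ and negative at the other real places.
After replacing $k$ by $k(\sqrt a)$, we may assume that $T$ contains all real places.

By Proposition \ref{p:finite}, the $x_v$ lift to points $x'_v$ of a homogeneous space $X'$ with finite geometric stabilizer.
Let $Y\to X'$ be as in Proposition \ref{p:odd}. For archimedean $v\in T$, the point $x'_v$ lifts to $Y(k_v)$.
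Apply Lemma \ref{l:tower} to the fibers of $Y\to X'$ over the $x'_v$, for finite $v\in T$.
Over the resulting field $k'$, every $x_v$ lifts to $Y(k'_w)$ for every $w|v$.

By \cite{AT}, Chapter X, Theorem 5, there is a cyclic extension $K/k'$ of degree $d$, split at the real places,
with local degree $d$ at each of the finitely many places where $Y_{k'}$ has no point.
By Theorem \ref{t:fin-bis}, the family of lifts is approximable over $K$, and hence so is $(x_v)$.
The field $K$ is obtained from the original ground field by a tower of cyclic extensions, in which the real places in $T$ split completely.
So the theorem holds with $d'=2\,(J!)^{J!}\,d$.
\qed
\end{subsec}

\section{Real approximation and conjugation of subgroups}\label{s:real}

\begin{subsec}\label{ss:demeio}
Let $\Phi$ be a finite solvable group scheme over a number field $K'$, embedded in some $\SL_m$.
By the solvable descent of Demeio \cite{De}, the Brauer--Manin obstruction is the only obstruction to weak approximation on $\SL_m/\Phi$.
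By Lucchini Arteche \cite{LA19}, the Brauer--Manin pairing on this variety is constant at each archimedean place.
So $\SL_m/\Phi$ has real approximation. Equivalently, the map
\[H^1(K',\Phi)\to\prod_{w\ {\rm real}}H^1(K'_w,\Phi)\]
is surjective. This is all that we use from \cite{De}.
\end{subsec}

\begin{subsec}{\em Proof of Corollary \ref{c:ra}.}
Let $G$ and $Y\to X$ be as in \ref{ss:cyc}, and let $K'/K$ be finite.
Every real place $w$ of $K'$ lies above a real place of $k$, so $Y(K'_w)\to X(K'_w)$ is surjective.
It is therefore enough to treat $Y$.

We have shown that $Y(K)\ne\varnothing$. Hence $Y_{K'}=G_{K'}/\Phi$ for a finite solvable $K'$-group $\Phi$.
Given points $y_w\in Y(K'_w)$ for the real $w$, consider the classes of their orbits in $H^1(K'_w,\Phi)$.
By \ref{ss:demeio}, they come from a class $\xi\in H^1(K',\Phi)$.
The image of $\xi$ in $H^1(K',G)$ is trivial at the real places, hence trivial by \ref{ss:stand}(a).
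So $\xi$ is the class of a point of $Y(K')$, and this point lies in the orbit of $y_w$ for every real $w$.
We conclude by \ref{ss:stand}(b).
\qed
\end{subsec}

\begin{subsec}{\em Proof of Corollary \ref{c:conj}.}
(i) We may assume that $X(\R)\ne\varnothing$. Choose $a\in k$ positive at the given real place and negative at the others, and put $k_1=k(\sqrt a)$.
Then $X$ has points at all real places of $k_1$. Let $S$ be the set attached to $X_{k_1}$ by Theorem \ref{t:cyc}.

Choose a cyclic extension $k_2/k$ of degree $2d$, split at the real places, with local degree $2d$ at the places below $S$.
Then $K=k_1k_2$ is contained in $\R$, and it is abelian over $k$ of degree at most $4d$.
The extension $K/k_1$ is cyclic, and its degree and its local degrees at $S$ are divisible by $d$.
So Theorem \ref{t:cyc} applies.

(ii) The group $\sG$ acts transitively on $\mathfrak c$. By \ref{ss:dict}, we have $\mathfrak c=X(\kbar)$ for a homogeneous space $X$ of $G$, and $\dim X\le n$.
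The $K$-points and the real points of $X$ are the subgroups in the class that are defined over $K$ and over $\R$, respectively.
The orbits of $G(\R)$ in $X(\R)$ are open, so by (i) each of them contains a $K$-point.
\qed
\end{subsec}

\begin{remark}
Corollary \ref{c:conj}(i) also refines Theorem 0.6 of \cite{BDR}.
Let $P$ be a torsor under an arbitrary linear group $\mathcal N$ over $k\subset\R$, and let $p\in P(\R)$.
The geometric component of $P$ through $p$ is defined over a real field $k_1$ of degree at most $|\pi_0(\mathcal N_\C)|$ over $k$,
and it is a torsor under the identity component of $\mathcal N$.
Hence $p$ is a limit of points defined over a real {\em abelian} extension of $k_1$ of degree at most $4d(\dim\mathcal N)$.
\end{remark}

\end{document}
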